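\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newenvironment{examples}
{\smallskip\noindent{\bf Examples\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\it Proof\/}.}{{ \hfill $\Box$}\smallskip\par}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rKO}{\widetilde{KO}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
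\DeclareMathOperator{\Res}{Res}

\title{Signature formulas for arbitrary local intersection indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A semialgebraic cycle of codimension $n$ assigns an index to real analytic map
germs in $n$ variables. We prove that a bounded multiple of every such index is
given by a signature formula of Eisenbud--Levine--Khimshiashvili type, valid
whenever the corresponding complex intersection is isolated. Up to a power of~2,
the least possible multiplier is the least integer for which that multiple of the
cycle lifts to $KO$-homology. Its odd part can be any odd number. We also give an
algebraic definition of the Ebeling--Gusein-Zade quadratic forms.
\end{abstract}

\section*{Introduction}

Let $g:(\RR^n,0)\to(\RR^n,0)$ be an analytic germ whose complexification has an
isolated zero. By the theorem of D.~Eisenbud, H.~Levine \cite{EL} and
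G.~Khimshiashvili \cite{Kh}, the signed number of real solutions of $g=\eps$ is the
signature of the residue form on the local algebra of $g$. The form comes from a
recipe which is the same for all $g$: one substitutes $g$ into a fixed self-dual
complex, the Koszul complex. The recipe needs no assumption except that the complex
solutions are finite in number.

Signature formulas for other invariants have been found case by case: see
\cite{MvS} for 1-forms on curves, \cite{GM} for vector fields on hypersurfaces,
\cite{KS} for cusps of plane maps, and also \cite{Sz}. For a 1-form on an isolated
complete intersection singularity (ICIS), W.~Ebeling and S.~M.~Gusein-Zade
\cite{EG} constructed quadratic forms by a passage to the limit and asked for an
algebraic definition. Their forms are in general degenerate.

Here we study the general question of which indices are signatures. Most local
indices are intersection numbers of a germ $g:(\RR^n,0)\to\RR^N$ (a jet extension,
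the graph of a 1-form) with a fixed semialgebraic cycle $c$ of codimension $n$. Let
$Z$ be the Zariski closure of the support of $c$. By a signature formula we mean one
self-dual complex of free modules over $\RR[y_1,\dots,y_N]$ which is exact outside
$Z$. Substituting a germ $g$ with an isolated complex intersection with $Z$ gives a
nondegenerate quadratic form on a finite dimensional space.

We show that every signature formula computes the index with respect to some cycle
(Theorem~\ref{T1}). Conversely, for \emph{every} cycle $c$, a multiple of the index
has a signature formula, and the multiplier can be chosen to depend only on $N$
(Theorem~\ref{T2}). Nothing is assumed about the singularities of $Z$. The least
multiplier is, up to a power of 2, a topological invariant: it is the order of the
obstruction to lifting $c$ to the $KO$-homology of the real part of $Z$
(Theorem~\ref{T3}). This order can be any odd number (Theorem~\ref{T4}). Thus there
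are indices which have no signature formula even if one allows division by powers
of~2. In the last section we answer the question of \cite{EG}, and we show that for
ICIS of even dimension a universal nondegenerate substitute for the forms of
\cite{EG} must have signature zero.

The main tool is the comparison of Witt groups with real $K$-theory due to
G.~Brumfiel \cite{Br}, in the form given by M.~Karoubi, M.~Schlichting and C.~Weibel
\cite{KSW}. The description of the local degree by the self-dual Koszul complex is
known, see \cite{BaW}. After tensoring with $\QQ$, the existence of Witt classes with
prescribed multiplicities can also be approached through \cite{Ja, DFJK}.
Restrictions at the prime 2 on families of signatures belong to the theory of
algebraically constructible functions \cite{PS}. Our obstruction at odd primes is
analogous to R.~Thom's obstruction to representing a cycle by a manifold \cite{Th};
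the role of $KO$-homology in questions about signatures goes back to D.~Sullivan,
see \cite{Si}. Theorem~\ref{T2} is an existence theorem: we do not write the
complexes down, and we do not determine the exact power of~2.

\section{Index of a germ with respect to a cycle}\label{S1}

Fix $n\ge 1$ and $m\ge 0$ and put $N=n+m$. Let $Z$ be a reduced closed subscheme of
$\Aff^N=\Spec\RR[y_1,\dots,y_N]$ of dimension at most $m$, with ideal $I_Z$, and let
$U=\Aff^N\setminus Z$. We write $Z_\RR$ and $U_\RR$ for the sets of real points. The
set $Z^+=Z_\RR\cup\{\infty\}$ is a subpolyhedron of dimension at most $m$ for a
semialgebraic triangulation of $S^N=\RR^N\cup\{\infty\}$. A \emph{cycle on $Z$} is an
element of the group
$$
C(Z):=\widetilde H_m(Z^+;\ZZ)\cong H^n(\RR^N,U_\RR;\ZZ)
\cong\widetilde H^{n-1}(U_\RR;\ZZ).
$$
The isomorphisms are those of Alexander duality. Denote by $\alpha_c$ the class in
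the last group which corresponds to $c$. Since $Z^+$ has no simplices of dimension
$m+1$, the group $C(Z)$ is just the group of simplicial $m$-cycles.

Let $\calO=\RR\{x_1,\dots,x_n\}$. An analytic germ $g:(\RR^n,0)\to\RR^N$ with
$g(0)\in Z_\RR$ is called \emph{$Z$-finite} if $\dim_\RR\calO/(g^*I_Z)<\infty$. Such
a germ maps a small sphere $S\subset\RR^n$ around the origin into $U_\RR$. Its
\emph{index} is
$$
\ind_c g:=\langle\alpha_c,g_*[S]\rangle .
$$
This is the signed number of points near the origin at which a generic small
perturbation of $g$ meets $c$. The definition applies to cycles with rational
coefficients as well.

Every $m$-simplex in $Z_\RR$ contains an interior point at which $Z$ is smooth of
dimension $m$. An affine germ transversal to $Z$ at this point is $Z$-finite, and its
index is, up to sign, the coefficient of the simplex in $c$. Hence:
\begin{equation}\label{detect}
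\begin{array}{c}
\mbox{a rational cycle is determined by the indices of the $Z$-finite germs,}\\
\mbox{and it is integral if all these indices are integers.}
\end{array}
\end{equation}

\begin{examples}
1. For $N=n$ and $Z=\{0\}$ the index is the local degree.

2. Let $c$ be a co-oriented semialgebraic cycle of codimension $n$ in the jet space
$J^r(\RR^n,\RR^p)$, for instance a cycle formed by singularity classes as in
\cite{Va}. For $g=j^rh$ the index is the signed number of points of the given types
in a generic perturbation of the germ $h$.

3. Let $X\subset\RR^n$ be any closed semialgebraic set and let $c$ be its
characteristic cycle in $T^*\RR^n=\RR^{2n}$ \cite{Ka}. For $g(x)=(x,\omega(x))$ one
gets Kashiwara's index of the 1-form $\omega$ on $X$ at the origin.
\end{examples}

\section{A quadratic form defined by a symmetric complex}\label{S2}

A \emph{symmetric complex of degree $i$} on an affine scheme is a bounded complex $E$
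of vector bundles together with a homotopy equivalence $E\to E^\vee[i]$ which is
symmetric up to homotopy. We use the sign conventions of P.~Balmer \cite{Ba}. With
them the Koszul complex $K(t_1,\dots,t_i)$, placed in degrees $-i,\dots,0$, is
symmetric of degree $i$. A \emph{symmetric complex on $Z$} will mean one of degree
$n$ on $\Aff^N$ which is exact over $U$.

Let $X$ be a regular separated noetherian $\RR$-scheme of finite dimension and let
$Y\subset X$ be closed. We need the following properties of the Witt groups
$W^i_Y(X)$. For affine $X$ their elements are the classes of symmetric complexes of
degree $i$ which are exact outside $Y$.

\begin{itemize}
\item[(W1)] The groups are contravariant and 4-periodic in $i$, and $W^0(X)$ is the
Witt group $W(X)$ of vector bundles with nondegenerate symmetric forms. There is a
natural exact sequence \cite{Ba}
$$
W^i(X)\to W^i(X\setminus Y)\stackrel{\partial}{\to}W^{i+1}_Y(X)\to W^{i+1}(X).
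$$
\item[(W2)] $W^i(\Aff^N)=W^i(\Spec\RR)$. This group is $\ZZ$ if $4$ divides $i$, and
is zero otherwise \cite{Ba}.
\item[(W3)] Taking $H^0$ identifies $W^n_{\{0\}}(\Spec\calO)$ with the Witt group of
$\calO$-modules of finite length for the duality $\Ext^n_\calO(-,\calO)$. This group
is infinite cyclic and is generated by a form on the residue field, that is, by the
class of $K(x_1,\dots,x_n)$ \cite[\S\S 5, 6]{BW}.
\item[(W4)] The exterior product with $K(t_1,\dots,t_a)$ is an isomorphism
$W^i_Y(X)\to W^{i+a}_{Y\times 0}(X\times\Aff^a)$. For $Y=X$ see \cite{BG}. The general
case follows by the five lemma, because products commute with $\partial$ up to sign
\cite{GN}.
\end{itemize}
A real vector bundle with a nondegenerate symmetric form is the sum of a positive
definite and a negative definite subbundle, $F=F^+\oplus F^-$. For a variety $X$ over
$\RR$ the rule $F\mapsto[F^+]-[F^-]$ defines a homomorphism
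$\theta:W(X)\to KO(X_\RR)$.
\begin{itemize}
\item[(W5)] The kernel and the cokernel of $\theta$ are annihilated by a power of 2
which depends only on $\dim X$ \cite{KSW}; cf.\ \cite{Br}.
\end{itemize}

For an $\calO$-module $M$ of finite length, local duality and the residue give
$\Ext^n_\calO(M,\calO)\cong\Hom_\RR(M,\RR)$. So a form on $M$ as in (W3) yields a
nondegenerate quadratic form on the real vector space $M$. A Lagrangian submodule
yields a Lagrangian subspace, and a form on the residue field has signature $\pm1$.
Therefore the signature is an isomorphism
\begin{equation}\label{sgn}
\sgn:W^n_{\{0\}}(\Spec\calO)\longrightarrow\ZZ .
\end{equation}
We fix the sign of the residue so that $K(x_1,\dots,x_n)$ has signature $1$.

Let $E$ be a symmetric complex on $Z$ and let $g$ be $Z$-finite. The complex $g^*E$,
obtained by substituting $y=g(x)$ into all matrices, has cohomology of finite length.
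We denote by $Q_{E,g}$ the resulting nondegenerate quadratic form on $H^0(g^*E)$. For
$Z=\{0\}$ and $E=K(y_1,\dots,y_n)$ this is the residue form on the local algebra
of~$g$.

\begin{theorem}\label{T1}
For every symmetric complex $E$ on $Z$ there is a unique cycle $c(E)\in C(Z)$ such
that
$$
\sgn Q_{E,g}=\ind_{c(E)}g
$$
for all $Z$-finite germs $g$. The map $E\mapsto c(E)$ defines a homomorphism
$W^n_Z(\Aff^N)\to C(Z)$.
\end{theorem}

We shall express the signature as a characteristic number of a vector bundle on the
sphere $S$. Let $\ph_l:KO^j(-)\to H^{j+4l}(-;\QQ)$ be the components of the
Pontryagin character, that is, of the Chern character of the complexification.

Let $\calU=\Spec\calO\setminus\{0\}$. A bundle with a form on $\calU$ restricts to a
projective module with a form over $\calO[1/\sum x_i^2]$. Such a module is described
by finitely many matrices, and they are defined on a punctured ball. The same holds
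for isometries and for Lagrangian direct summands. Restricting to a small sphere we
get a homomorphism $\theta:W(\calU)\to KO(S)$.

\begin{proposition}\label{P1}
Let $n=4l+1$ with $l\ge1$. There is a number $\lambda=\pm2^b$, $b\ge0$, depending only
on $l$, such that for all $w\in W(\calU)=W^{4l}(\calU)$
$$
\langle\ph_l\theta(w),[S]\rangle=\lambda\,\sgn(\partial w).
$$
\end{proposition}

\begin{proof}
By (W1), (W2) and (W4), the group $W(\Aff^n\setminus0)$ is generated by the unit form
and by a class $w_0$ with $\partial w_0=[K(x_1,\dots,x_n)]$. Put
$\lambda=\langle\ph_l\theta(w_0),[S]\rangle$. By Bott's theorem the homomorphism
$\langle\ph_l(-),[S]\rangle$ maps $KO(\RR^n\setminus0)=KO(S^{4l})$ onto $\ZZ$ or onto
$2\ZZ$. It maps the image of $\theta$ onto $\lambda\ZZ$. Now (W5) shows that
$\lambda=\pm2^b$.

Let $w\in W(\calU)$ and $s=\sgn(\partial w)$. Since (\ref{sgn}) is an isomorphism,
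$\partial(w-s\,w_0|_\calU)=0$. Hence $w-s\,w_0|_\calU$ comes from $W(\Spec\calO)$.
Its image under $\theta$ then extends over the ball, so $\ph_l$ vanishes on it.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T1}\/}.
Uniqueness and the last statement follow from (\ref{detect}). We prove existence.

Suppose first that $n=4l+1$ with $l\ge1$. By (W1) and (W2) the map
$$
\partial:W(U)=W^{4l}(U)\longrightarrow W^n_Z(\Aff^N)
$$
is onto. Write $[E]=\partial w$. A $Z$-finite germ $g$ defines a morphism
$\Spec\calO\to\Aff^N$ which maps $\calU$ into $U$. Both $\partial$ and $\theta$
commute with $g^*$. Proposition~\ref{P1}, applied to $g^*w$, gives
$$
\lambda\,\sgn Q_{E,g}=\langle\ph_l\theta(w),g_*[S]\rangle .
$$
So the rational cycle $c(E)$ defined by
\begin{equation}\label{key}
\alpha_{c(E)}=\lambda^{-1}\ph_l\theta(w)\in H^{4l}(U_\RR;\QQ)
\end{equation}
has the required indices. They are integers, so $c(E)$ is integral by (\ref{detect}).

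In general choose $a$, $0\le a\le4$, such that $n+a=4l+1$ with $l\ge 1$. Put
$$
Z'=Z\times0\subset\Aff^{N+a},\qquad E'=E\boxtimes K(t_1,\dots,t_a),\qquad
g'=g\times{\rm id}_{\RR^a}.
$$
Then $C(Z')=C(Z)$, the germ $g'$ is $Z'$-finite, and $\ind_cg'=\pm\ind_cg$. If
$s=\sgn Q_{E,g}$, then $[g^*E]=s[K(x)]$ by (\ref{sgn}). Hence
$[g'^*E']=\pm s[K(x,t)]$ and $\sgn Q_{E',g'}=\pm s$. These signs depend only on $n$,
$m$ and $a$. So $c(E)=\pm c(E')$ has the required property.
\hfill$\Box$\smallskip

Denote by $C_{\rm sgn}(Z)\subset C(Z)$ the subgroup of all cycles $c(E)$. The last
step of the proof, together with (W4), shows that
\begin{equation}\label{stab}
C_{\rm sgn}(Z')=C_{\rm sgn}(Z).
\end{equation}

\section{A signature formula for an arbitrary cycle}\label{S3}

\begin{theorem}\label{T2}
For every $N$ there is a positive integer $D_N$ with the following property. For every
$Z\subset\Aff^N$ as above and every cycle $c$ on $Z$, there is a symmetric complex $E$
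on $Z$ such that
$$
\ind_cg=\frac1{D_N}\,\sgn Q_{E,g}
$$
for all $Z$-finite germs $g$.
\end{theorem}

\begin{proof}
For a given $N$ there are finitely many $n$, so it is enough to find a multiplier which
depends on $N$ and $n$. By (\ref{stab}) we can assume that $n=4l+1$ with $l\ge1$.

Take an Eilenberg--MacLane complex $K(\ZZ,4l)$ with finite skeleta. Let $P$ be its
$N$-skeleton and let $\iota\in H^{4l}(P;\ZZ)$ be the fundamental class. The
Pontryagin character maps $KO(P)\otimes\QQ$ isomorphically onto
$\bigoplus_jH^{4j}(P;\QQ)$. So there are $\xi\in KO(P)$ and an integer $M>0$ with
$\ph_l\xi=M\iota$. They depend only on $N$ and $l$.

The open semialgebraic set $U_\RR$ has the homotopy type of a finite complex of
dimension at most $N$. Therefore $\alpha_c=h^*\iota$ for some map $h:U_\RR\to P$. By
(W5) there is $w\in W(U)$ with $\theta(w)=2^eh^*\xi$, where $e$ depends only on $N$.
Let $E$ be a symmetric complex with $[E]=\partial(\lambda w)$. Formula (\ref{key})
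gives $c(E)=2^eMc$.
\end{proof}

In particular the theorem applies to all the examples of Section~\ref{S1}, with $Z$
the Zariski closure of the support of the cycle.

The least integer $\delta>0$ with $\delta c\in C_{\rm sgn}(Z)$ will be called the
\emph{denominator} $\delta(c)$ of the cycle $c$ on $Z$. We now compare it with a
topological invariant. For a finite complex $X$ of dimension at most $m$, the map
$KO_m(X)\to KO_m(X,X^{m-1})$ to the group of cellular $m$-chains takes values in
cycles. It defines the edge homomorphism
$$
\rho:\rKO_m(X)\longrightarrow\widetilde H_m(X;\ZZ).
$$
By naturality, its composition with the inclusion into $\widetilde H_m(X;\QQ)$ is
induced by the map of spectra $\ph_0:KO\to H\QQ$. So $\rho$ is natural and has finite
cokernel. For $x\in\widetilde H_m(X;\ZZ)$ let $\kappa(x)$ be the order of $x$ in this
cokernel. Taking $X=Z^+$ we get a number $\kappa(c)$ for every cycle $c$ on $Z$.

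\begin{theorem}\label{T3}
The numbers $\delta(c)$ and $\kappa(c)$ have the same odd part. In particular, a
formula
$$
\ind_cg=2^{-j}\,\sgn Q_{E,g},
$$
valid for all $Z$-finite germs $g$, exists for some $j$ and $E$ if and only if $c$
lifts to $\rKO_m(Z^+)[1/2]$.
\end{theorem}

\begin{proof}
We show that $C_{\rm sgn}(Z)$ and the image of $\rho$ span the same
$\ZZ[1/2]$-submodule of $C(Z)\otimes\QQ$. By (\ref{stab}) we can again assume that
$n=4l+1$ with $l\ge1$. By (\ref{key}) and (W5), Alexander duality maps
$C_{\rm sgn}(Z)[1/2]$ onto
\begin{equation}\label{im1}
\ph_l\bigl(\rKO{}^0(U_\RR)[1/2]\bigr)\subset H^{4l}(U_\RR;\QQ).
\end{equation}

The complement of $Z^+$ in $S^N$ is $U_\RR$, and $N-1-m=4l$. For every spectrum $h$,
Spanier--Whitehead duality gives an isomorphism
$\widetilde h_m(Z^+)\cong\widetilde h^{4l}(U_\RR)$ which is natural in $h$. Apply this
to the map $\ph_0:KO\to H\QQ$. We see that Alexander duality maps
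$({\rm Im}\,\rho)[1/2]$ onto
\begin{equation}\label{im2}
\ph_0\bigl(\rKO{}^{4l}(U_\RR)[1/2]\bigr)\subset H^{4l}(U_\RR;\QQ).
\end{equation}
Let $\beta$ be the generator of $KO^{-4}({\rm pt})$ with $\ph_1\beta=2$. Its square is
four times the Bott element. Hence multiplication by $\beta^l$ is an isomorphism from
$\rKO{}^{4l}(U_\RR)[1/2]$ to $\rKO{}^0(U_\RR)[1/2]$. Moreover
$\ph_l(\beta^lu)=2^l\ph_0u$. So the groups (\ref{im1}) and (\ref{im2}) coincide.
\end{proof}

Thus the odd part of the denominator depends only on the topological space $Z_\RR$ and
the class $c$. It depends neither on the embedding nor on the complex points of $Z$.

\begin{corollary}\label{C1}
The denominator $\delta(c)$ is a power of $2$ in each of the following cases:
\begin{itemize}
\item[{\rm (1)}] $c=\pi_*[M]$, where $M$ is the interior of a compact oriented smooth
$m$-manifold with boundary and $\pi:M\to Z_\RR$ is a proper continuous map;
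\item[{\rm (2)}] $m\le6$.
\end{itemize}
\end{corollary}

\begin{proof}
A compact oriented manifold has a fundamental class, relative to its boundary, in
$KO[1/2]$-homology. This gives (1). By \cite{Th} an integral homology class of
dimension at most 6 is represented by a closed oriented manifold. This gives (2).
\end{proof}

For example, in (1) one can take any oriented union of components of the real part of
a resolution of $Z$.

\section{Cycles with odd denominators}\label{S4}

\begin{theorem}\label{T4}
For every odd $q>1$ there are a union $Z$ of coordinate subspaces in some $\Aff^N$ and
a cycle $c$ on $Z$ such that the odd part of $\delta(c)$ is equal to $q$.
\end{theorem}

\begin{proof}
We first construct a finite complex $X$ of some dimension $s$ and an indivisible class
$x\in\widetilde H_s(X;\ZZ)$ with $\kappa(x)=q$.

Let $q=p^f$ be a prime power, $r=(p-1)p^{f-1}$, and $Y=S^{2j-1}\cup_qe^{2j}$. By
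J.~F.~Adams \cite[Theorem~1.7]{Ad}, for a suitable $j$ there is a map
$A:\Sigma^{2r}Y\to Y$ which induces an isomorphism in complex $K$-theory. Its cone is
a finite complex with zero reduced $K$-cohomology, so $A$ induces an isomorphism in
$K$-homology too. Put $s=2j+2r$, let $\gamma:S^{s-1}\to Y$ be the restriction of $A$
to the bottom cell, and let
$$
X=Y\cup_\gamma e^s .
$$
Since $s-1>\dim Y$, the group $\widetilde H_s(X;\ZZ)$ is infinite cyclic, generated by
the class $x$ of the top cell. The exact sequence of the pair $(X,Y)$ shows that
$\kappa(x)$ is the order of $\gamma_*[S^{s-1}]$ in $\rKO_{s-1}(Y)$. This order divides
$q$, because $q$ annihilates the class of the bottom cell of $\Sigma^{2r}Y$. On the
other hand the bottom cell generates $\widetilde K_{s-1}(\Sigma^{2r}Y)=\ZZ/q$. So the
complexification of $\gamma_*[S^{s-1}]$ has order $q$. Hence $\kappa(x)=q$.

The number $\kappa$ does not change under suspension. For an arbitrary odd $q$, take
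the complexes for the prime power factors of $q$, suspend them to a common dimension,
and form their wedge. The sum $x$ of the top classes has $\kappa(x)=q$.

Replace $X$ by a homotopy equivalent finite simplicial complex of the same dimension,
with vertices $1,\dots,N$. Let $Z\subset\Aff^N$ be the union of the subspaces
$$
\Aff^\tau=\{y:\ y_i=0\ \mbox{for}\ i\notin\tau\}
$$
over all simplices $\tau$ of $X$. Its dimension is $m=s+1$, and $m<N$ since $X$ is not
a simplex. The set $\Gamma=Z_\RR\cap\RR^N_{\ge0}$ is the infinite cone over $X$. Its
one-point compactification $\Gamma^+$ is the suspension of $X$. Let $c\in C(Z)$ be the
image of the suspension of $x$. The proper map
$$
(y_1,\dots,y_N)\mapsto(|y_1|,\dots,|y_N|)
$$
defines a retraction of $Z^+$ onto $\Gamma^+$. So a multiple of $c$ lifts to
$\rKO_m(Z^+)$ if and only if it lifts to $\rKO_m(\Gamma^+)$. Thus $\kappa(c)=q$, and
Theorem~\ref{T3} applies.
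\end{proof}

\begin{remark}
Powers of 2 cannot be avoided either: for this cycle $\delta(c)$ is divisible by
$2^m$. Indeed, since $x$ is indivisible, some $s$-simplex $\tau$ has an odd
coefficient in $x$. The open set $\{y_i\neq0,\ i\in\tau\}$ is $T\times\Aff^n$, where
$T=(\Aff^1\setminus0)^m$, and it meets $Z$ in $T\times0$. By (W4) the restriction of a
class $[E]$ to this set is the product of a class $w\in W(T)$ with the Koszul complex.
So the multiplicities of $c(E)$ on the $2^m$ orthants of $T_\RR$ are, up to a common
sign, the signatures of $w$. The group $W(T)$ is generated by the forms of rank one
given by monomials (see \cite{BG}). Hence the sum of these multiplicities is divisible
by $2^m$. For $c$ the sum is odd.
\end{remark}

\section{The case of a 1-form on a complete intersection}\label{S5}

Let $f=(f_1,\dots,f_k)$, $k\ge1$, define an ICIS $(V,0)\subset(\CC^n,0)$ of dimension
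$d=n-k\ge1$. Let $\omega=\sum A_jdx_j$ be a 1-form whose restriction to $V\setminus0$
has no zeros. Denote by $\Phi$ the $(k+1)\times n$-matrix with rows
$df_1,\dots,df_k,\omega$. The algebra $\calA_{V;\omega}$ of \cite{EG} is the quotient of
$\calO_{\CC^n,0}$ by the $f_i$ and the maximal minors of $\Phi$.

Let $Z_{n,k}$ be the set of pairs $(0,B)$ in $\Aff^k\times{\rm Mat}_{(k+1)\times n}$
with ${\rm rk}\,B\le k$. It has codimension $n$. For real $f$ and $\omega$ the germ
$g=(f,\Phi)$ is $Z_{n,k}$-finite, and $\calO/(g^*I_{Z_{n,k}})$ is the real part of
$\calA_{V;\omega}$. A symmetric complex on $Z_{n,k}$ therefore gives a nondegenerate
quadratic form on an $\calA_{V;\omega}$-module for all pairs $(f,\omega)$ at once.

\begin{proposition}\label{P2}
If $d$ is even, then $\sgn Q_{E,(f,\Phi)}=0$ for every symmetric complex $E$ on
$Z_{n,k}$ and all real $f$ and $\omega$.
\end{proposition}

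\begin{proof}
Let $H$ be the tautological hyperplane bundle over the space $\RR P^k$ of hyperplanes
in $\RR^{k+1}$. The real matrices of rank $k$ form an open subset of the total space of
$H^{\oplus n}$, whose complement has codimension $d+1\ge2$. The first Stiefel--Whitney
class of this total space is $k+1+n$ times the generator of $H^1(\RR P^k;\ZZ/2)$. So
for even $d$ the matrices of rank $k$ form a connected non-orientable manifold. The
matrices of lower rank form a set of smaller dimension. Hence $C(Z_{n,k})=0$, and the
statement follows from Theorem~\ref{T1}.
\end{proof}

For odd $d$ the same total space is orientable and defines a cycle as in
Corollary~\ref{C1}. If an algebraic $V$ is fixed and only $\omega$ varies, the parity of
$d$ plays no role: Theorem~\ref{T2} applies to Example~3.

We now turn to the forms of \cite{EG} themselves. Perturb $f$ and $\omega$ so that
$\{f=0\}$ becomes smooth and the zeros $P$ of $\omega$ on it become nondegenerate. Let
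$\sigma$ be the volume form on this manifold with
$df_1\wedge\dots\wedge df_k\wedge\sigma=dx_1\wedge\dots\wedge dx_n$. Choose local
coordinates $u_1,\dots,u_d$ with $\sigma=du_1\wedge\dots\wedge du_d$ and write
$\omega=\sum a_jdu_j$. In \cite{EG} it is shown that the limit
$$
R(\varphi)=\lim\sum_P\frac{\varphi(P)}{\det(\partial a_i/\partial u_j)(P)}
$$
exists as the perturbation tends to zero. The form $Q^\calA_{V;\omega}$ is
$R(\varphi\psi)$, and $Q^\Omega_{V;\omega}$ is its pull-back under the map
$\eta\mapsto df_1\wedge\dots\wedge df_k\wedge\eta/dx_1\wedge\dots\wedge dx_n$. So it is
enough to define $R$ algebraically.

For $i=1,\dots,d$ let $m_i$ be the minor of $\Phi$ in the consecutive columns
$i,\dots,i+k$. Let $\Delta_i$ be the minor of $(\partial f/\partial x)$ in the columns
$i,\dots,i+k-1$. Put $\Theta=\Delta_2\cdots\Delta_d$ (so $\Theta=1$ for $d=1$).

\begin{proposition}\label{P3}
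After a generic linear change of coordinates with determinant $1$, the functions
$f_1,\dots,f_k,m_1,\dots,m_d$ have an isolated common zero. Whenever this is the case,
$R$ is the Grothendieck residue
$$
R(\varphi)=\Res_0\left[\begin{array}{c}
\varphi\,\Theta\,dx_1\wedge\dots\wedge dx_n\\
f_1,\dots,f_k,m_1,\dots,m_d\end{array}\right].
$$
\end{proposition}

\begin{proof}
The rows of $\Phi$ define a meromorphic map from $V$ to the Grassmannian $G$ of
$(k+1)$-planes in $\CC^n$, which is holomorphic on $V\setminus0$. The fibre of its
graph over $0$ has dimension at most $d-1$. The $d$ consecutive maximal minors of a
matrix of indeterminates form a regular sequence, because their main diagonal monomials
are pairwise coprime. So they define a subvariety of codimension $d$ in $G$. A generic
$SL_n$-translate of it misses that fibre \cite{Kl}. This proves the first statement.

Now pass to the perturbed $f$ and $\omega$. Let $v_i$ be the vector field obtained from
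the determinant $m_i$ by replacing $A_j$ by $\partial/\partial x_j$. It is tangent to
$\{f=0\}$, and $\omega(v_i)=m_i$. It contains no $\partial/\partial x_j$ with $j>i+k$,
and the coefficient of $\partial/\partial x_{i+k}$ is $\Delta_i$. Where
$\Delta_1\neq0$ one has $\sigma=dx_{k+1}\wedge\dots\wedge dx_n/\Delta_1$, and hence
$$
\sigma(v_1,\dots,v_d)=\Delta_1\cdots\Delta_d/\Delta_1=\Theta .
$$
Both sides are continuous functions of the rank $k$ matrix $(\partial f/\partial x)$,
so the equality holds everywhere. In the coordinates $u_j$ we therefore have
$m_i=\sum_jv_i^ja_j$ with $\det(v_i^j)=\Theta$.

At a common zero $P$ of the perturbed $f_i$ and $m_i$, the local residue equals the
residue of $\varphi\,\Theta\,\sigma$ with respect to $m_1,\dots,m_d$ on $\{f=0\}$. If
some $a_j(P)\neq0$, then $\Theta$ lies in the ideal $\langle m_1,\dots,m_d\rangle$ by
Cramer's rule, and the residue is zero. If all $a_j(P)=0$, the transformation law turns
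it into the residue of $\varphi\,\sigma$ with respect to $a_1,\dots,a_d$, which is
$\varphi(P)/\det(\partial a_i/\partial u_j)(P)$. The sum of the local residues tends to
the residue at the origin. (For these properties of residues see
\cite[Chapter~5]{GH}.)
\end{proof}

\begin{remark}
Write $(h_1,\dots,h_n)=(f_1,\dots,f_k,m_1,\dots,m_d)$ and choose $e$ and $b_{ij}$ with
$x_i^e=\sum_jb_{ij}h_j$. Then $R(\varphi)$ is the coefficient of
$(x_1\cdots x_n)^{e-1}$ in $\varphi\,\Theta\det(b_{ij})$.
\end{remark}

\end{document}
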